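# Boundary statistics for the domain-wall six-vertex model with varying weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the six-vertex model in the $n\times n$ square with domain wall boundary conditions and weights $a\ge b$, $c$ that depend on $n$ in an arbitrary way. We find a necessary and sufficient condition for the GUE-corners process to appear at the boundary. When $\Delta=\frac{a^2+b^2-c^2}{2ab}$ is bounded below, the condition is $n(b/a)^2(1-\Delta)_+^{3/2}\to\infty$, and we identify all the other limits. At $\Delta=1$ the limit is the stochastic six-vertex model with equal parameters. In the window $1-\Delta\asymp n^{-2/3}$ there are two families of crossover processes, one discrete and one continuous.

## 1. Introduction

### 1.1. Background and motivations

A configuration of the six-vertex model with domain wall boundary conditions (DWBC) consists of $n$ up-right paths in the $n\times n$ grid. They enter through the left side, leave through the top, and may touch but share no edge. A vertex has weight $a$ if it is empty or visited twice, $b$ if a single path goes straight through it, and $c$ if a single path turns there. Probabilities are proportional to products of weights, and the phase is determined by $\Delta=\frac{a^2+b^2-c^2}{2ab}$.

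The GUE-corners process was found near the boundary by Johansson and Nordenstam [JN] for $\Delta=0$, and by Gorin and Panova [G, GP] for $a=b=c$. Gorin and Liechty [GL] proved this limit for all fixed weights with $\Delta<1$. For fixed weights with $\Delta>1$ they obtained the stochastic six-vertex model instead. In [GL, Section 1.3] they leave open the point $\Delta=1$, the description of all regimes with $\Delta\to1$, and the limits in which some weights vanish as $n$ grows.

Later progress includes limit shapes [BO, Bu] and, for fixed weights with $c\ge\max(a,b)$, the arctic curve and its Airy fluctuations [LZ]. Near $\Delta=1$, the results we know concern the partition function [BL, BB] or the degenerate case $c=0$ [GL, GK]. In this paper we determine the exact range of validity of the GUE limit and describe the whole neighborhood of $\Delta=1$.

### 1.2. Main results

The weights $a,b,c>0$ depend on $n$, and all limits are taken as $n\to\infty$. Arrays converge in the sense of finite-dimensional distributions. A reflection exchanges $a$ and $b$ [GL, Remark 1.6], so **we assume $a\ge b$ throughout**.

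**Definition 1.1.** Let $\lambda^k=(\lambda^k_1<\dots<\lambda^k_k)$ be the columns in which paths leave row $k$ upwards. Then $\lambda^{k+1}_i\le\lambda^k_i\le\lambda^{k+1}_{i+1}$, and $\lambda=(\lambda_i^k)$ is called a *monotone triangle*. The entry $\lambda^k_i$ is *left* if it equals $\lambda_i^{k+1}$, *right* if it equals $\lambda_{i+1}^{k+1}$, and *free* otherwise.

The *GUE-corners process* is the array whose $k$th row is the spectrum of the $k\times k$ corner of an infinite GUE matrix with $\mathcal N(0,1)$ diagonal entries. Explicit constants $\mathfrak m,\mathfrak s$, depending on $(a,b,c)$, are defined in (2.7). Both vanish when $\Delta\ge1$.

**Theorem 1.2.** *For any sequence of weights, there exist $M_n\in\mathbb R$ and $L_n>0$ such that $(\lambda-M_n)/L_n$ converges to the GUE-corners process if and only if*
$$n\,\mathfrak s^2\min(1,c/a)^4\to\infty. \tag{1.1}$$
*In that case one can take $M_n=\mathfrak mn$ and $L_n=\mathfrak s\sqrt n$. If $\Delta$ is bounded below, then (1.1) is equivalent to*
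$$n\,(b/a)^2\,(1-\Delta)_+^{3/2}\to\infty. \tag{1.2}$$

For fixed weights with $\Delta<1$ this gives [GL, Theorem 1.3]. For alternating sign matrices with weight $c^2$ per entry $-1$, it reads as follows.

**Corollary 1.3.** *For $a=b=1$, the GUE-corners limit holds if and only if $n^{-1/3}\ll c\ll n^{1/2}$.*

We turn to the other limits. Put
$$\tau_n=n\,\mathfrak m\,c/a.$$
When $\Delta$ is bounded below, $\tau_n\asymp n(1-\Delta)_+^{3/2}b^2/c^2$.

In the *stochastic six-vertex model* in the quadrant [BCG], a path enters each row from the left. A path arriving alone at a vertex goes straight with probability $b_1$ if it is horizontal and $b_2$ if it is vertical, and turns otherwise. For $\Delta\ge1$, let $b_1\le b_2$ be the roots of $a^2x^2-2\Delta ab\,x+b^2$.

**Theorem 1.4.** *Suppose that $\Delta$ is bounded below, $b/a\to w\in[0,1)$, and $\tau_n\to\tau<\infty$.*

*(i) If $\Delta\ge1$ and $(b_1,b_2)$ converges, then $\lambda$ converges to the monotone triangle of the stochastic six-vertex model with the limiting parameters. In particular, for fixed weights with $\Delta=1$ the limit has $b_1=b_2=b/a$.*

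*(ii) If $\Delta<1$, then $\lambda$ converges in distribution. A triangle with $k$ rows, top row $\nu$, $m$ free entries and $r$ right entries has limiting probability*
$$(1-w)^{2m}w^{2r}\oint\!\cdots\!\oint\prod_{i<j}\frac{z_j-z_i}{1-2wz_i+w^2z_iz_j}\prod_{j=1}^k\frac{1-w}{1-wz_j}\exp\left(\tau\frac{z_j-1}{1-wz_j}\right)\frac{dz_j}{2\pi\mathbf i\,z_j^{\nu_j}}, \tag{1.3}$$
*where the contours are small circles around $0$.*

**Remark 1.5.** Part (i) contains [GL, Theorem 1.4]. For $0<w<1$ and $\tau>0$, part (ii) describes the window $1-\Delta\asymp n^{-2/3}$. The case $w=0$ covers fixed $\Delta<1$ with $b/a\asymp n^{-1/2}$. There (1.3) is, up to a shift of coordinates, the one-sided Plancherel measure for $U(\infty)$; see [BK].

**Definition 1.6.** Let $g\ge0$ and $x=(x_1\le\dots\le x_k)$. To a word of length $k-1$ in the letters $\mathsf L,\mathsf F,\mathsf R$ attach a product measure. Its $i$th factor is $\delta_{x_i}$, $g$ times Lebesgue measure on $[x_i,x_{i+1}]$, or $\delta_{x_{i+1}}$, according to the $i$th letter. Let $K_g(x,\cdot)$ be the sum of these measures over the words in which $\mathsf R$ is never immediately followed by $\mathsf L$. The first $k$ rows of the *sticky corners process* with parameter $g$ have the law
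$$p_g(x^k)\,dx^k\,K_g(x^k,dx^{k-1})\cdots K_g(x^2,dx^1),\qquad x_1^k<\dots<x_k^k,$$
where
$$p_g(x)=\int_{\mathbb R^k}\prod_{i<j}\frac{\mathbf i(t_j-t_i)}{g+\mathbf i(t_j-t_i)}\prod_{j=1}^ke^{-t_j^2/2-\mathbf it_jx_j}\frac{dt_j}{2\pi}.$$

The next theorem shows in particular that these are consistent probability laws. The *order statistics array* of a distribution has as its $k$th row the first $k$ terms of an i.i.d. sequence, sorted increasingly. The sticky process with $g=0$ is the order statistics array of $\mathcal N(0,1)$.

**Theorem 1.7.** *Suppose that $\Delta$ is bounded below.*

*(i) If $\tau_n\to\infty$ and $\mathfrak s\sqrt n\,c^2/a^2\to g<\infty$, then $(\lambda-\mathfrak mn)/(\mathfrak s\sqrt n)$ converges to the sticky corners process with parameter $g$.*

*(ii) Let $b/a\to1$, $\tau_n\to\tau<\infty$ and $n\max(a-b,c)/a\to\infty$. Put $L=a/c$ if $\Delta<1$, and $L=(1-b_1)^{-1}$ otherwise. Then $\lambda/L$ converges to the order statistics array of $|Z+\sqrt\tau|^2$, where $Z$ is a standard complex Gaussian with $\mathbb E|Z|^2=1$.*

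*(iii) Let $n(a-b)/a\to h<\infty$ and $nc/a\to\sigma<\infty$. Then $\lambda/n$ converges to the order statistics array of a distribution on $[0,1]$. For $\sigma=0$ its density is proportional to $e^{-2hx}$. For $\sigma>0$ its moment generating function at small $s$ is*
$$\exp\left(\frac s2+\sum_{m\ge1}\Big(-\frac s\sigma\Big)^m\int_0^{2\pi}\cos(mt)\,\ln\frac{\sinh(h+\sigma\cos t)}{h+\sigma\cos t}\,\frac{dt}{2\pi}\right). \tag{1.4}$$

**Remark 1.8.** The list is exhaustive when $\Delta$ is bounded below. Indeed, every such sequence has a subsequence on which the sign of $\Delta-1$ is constant and all the quantities above converge in $[0,\infty]$. One of Theorems 1.2, 1.4 and 1.7 then gives the limit.

### 1.3. Further directions

One case remains in which we do not identify the limit: $\Delta\to-\infty$ with $n\mathfrak s^2$ bounded. There we prove only that $\lambda_1^1-\mathfrak mn$ is tight. We also do not treat a growing number of rows.

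### 1.4. An outline of the proofs

As in [GP, GL], we use the partition function with $k$ inhomogeneous rows as a generating function. Section 2 compares it with a Cauchy or Frobenius determinant. Comparison with a solvable reference weight is also used by Liao and Zhang [LZ], for fixed weights with $c\ge\max(a,b)$.

Our estimates must be uniform in the weights, and near $\Delta=1$ the ratio of the two orthogonality weights degenerates at the origin. Section 3 handles this by a variational argument in the spirit of the comparative asymptotics of Máté, Nevai and Totik [MNT]. No Riemann–Hilbert analysis is needed.

Section 4 deduces the limit theorems. The idea of identifying the GUE limit from the Gibbs property and the row sums comes from [G]. Section 5 treats very small $c$, and the Appendix proves some elementary estimates.

Passing to subsequences, we assume when convenient that the phase does not depend on $n$ and that all parameters have limits.

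## 2. Inhomogeneous partition functions

### 2.1. Izergin–Korepin and Frobenius determinants

Let $[x]$ denote $\sin x$, $x$ or $\sinh x$ according as $|\Delta|<1$, $|\Delta|=1$ or $|\Delta|>1$, and let $[x]'$ be its derivative. Up to a common factor,
$$(a,b,c)=\begin{cases}([\eta-u],[u],[\eta]),\quad 0<u\le\eta/2,&\Delta=-[\eta]'<1,\\ ([u+\varepsilon],[u],[\varepsilon]),\quad u,\varepsilon>0,&\Delta=[\varepsilon]'\ge1.\end{cases} \tag{2.1}$$
We take $\eta=1$ if $\Delta=-1$, and $u=1$ if $\Delta=1$. For $|\Delta|<1$ we have $\eta<\pi$ and set $\varepsilon=\pi-\eta$, so both expressions for the weights hold. Put $\bar u=\min(u,1)$.

Let $a(\xi),b(\xi)$ be obtained by replacing $u$ with $u+\xi$. The addition formulas give
$$a(\xi)=c\,[u+\xi]'+\Delta\, b(\xi). \tag{2.2}$$
Define
$$z(\xi)=\frac{a\,b(\xi)}{b\,a(\xi)},\qquad y(\xi)=\frac a{a(\xi)},\qquad \ell(\xi)=\ln z(\xi),\qquad \phi(u+\xi)=\ell'(\xi)=\frac c{a(\xi)b(\xi)}.$$

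Fix $k$ and set $\xi_j=0$ for $j>k$. Let $Z_n(\xi)$ be the partition function with weights $a(\xi_j),b(\xi_j),c$ in row $j$. For an analytic function $\psi$, define by continuity
$$\mathcal D_\psi(\xi)=\frac{\det\big(\psi(u+\zeta_i+\xi_j)\big)_{i,j=1}^n}{\prod_{i<j}(\zeta_i-\zeta_j)(\xi_i-\xi_j)}\bigg|_{\zeta=0}.$$
The Izergin–Korepin formula ([I]; see [GL, Theorem 2.2], with $\Delta=1$ as a limit) states that
$$Z_n(\xi)=\prod_{j=1}^n\big(a(\xi_j)b(\xi_j)\big)^n\prod_{i<j\le n}\frac{\xi_i-\xi_j}{[\xi_i-\xi_j]}\ \mathcal D_\phi(\xi). \tag{2.3}$$

We compare $\phi$ with $\phi_0=\Theta/\theta$, defined by the following table. The theta functions have nome $e^{-\pi^2/\eta}$.

| Phase | $\theta(x)$ | $\Theta(x)$ |
|---|---|---|
| $\Delta>1$ | $\sinh x$ | $e^{-x}$ |
| $\Delta=1$ | $x$ | $1$ |
| $-1\le\Delta<1$ | $\frac\eta\pi\sin\frac{\pi x}\eta$ | $1$ |
| $\Delta<-1$ | $\frac\eta\pi\vartheta_1(\frac{\pi x}\eta)/\vartheta_1'(0)$ | $\vartheta_4(\frac{\pi x}\eta)/\vartheta_4(0)$ |

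Cauchy's determinant in the first three cases, and Frobenius' determinant [F] in the last, give
$$\det\big(\phi_0(x_i+t_j)\big)=\Theta\Big(\sum_i(x_i+t_i)\Big)\frac{\prod_{i<j}\theta(x_i-x_j)\,\theta(t_i-t_j)}{\prod_{i,j}\theta(x_i+t_j)}. \tag{2.4}$$

### 2.2. Normalized partition functions

Let $l_j,r_j,m_j$ count the left, right and free entries of $\lambda^{j-1}$. Let $d_j=\sum_i\lambda^j_i-\sum_i\lambda_i^{j-1}$. Row $j$ has $d_j$ occupied horizontal edges and $2m_j+1$ vertices of weight $c$. It has $N_j=d_j-j+2r_j$ vertices of weight $b$, of which $r_j$ are vertical. Writing $z_j=z(\xi_j)$ and $y_j=y(\xi_j)$, we get
$$G_n:=\mathbb E\prod_{j=1}^kz_j^{N_j}y_j^{2m_j}=\frac{Z_n(\xi)}{Z_n(0)}\prod_{j=1}^ky_j^{n-1}. \tag{2.5}$$

Set
$$\Lambda(x)=\ln\frac{[x]}{\theta(x)},\qquad f(\xi)=\Lambda(u+\xi)-\Lambda(u)-\Lambda(\xi),\qquad R_n(\xi)=\frac{\mathcal D_\phi(\xi)\,\mathcal D_{\phi_0}(0)}{\mathcal D_\phi(0)\,\mathcal D_{\phi_0}(\xi)}.$$
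The function $R_n$ is holomorphic for $|\xi_j|\le\bar u/(4k)$. Formulas (2.3)–(2.5) give the identity
$$G_n=R_n(\xi)\,\frac{\Theta(nu+\sum_j\xi_j)}{\Theta(nu)}\prod_{j=1}^k\frac{e^{nf(\xi_j)+k\Lambda(\xi_j)}}{y_j}\prod_{i<j\le k}e^{-\Lambda(\xi_i-\xi_j)}. \tag{2.6}$$
The constants $\mathfrak m$ and $\mathfrak s\ge0$ are defined by the expansion at $\xi=0$
$$f=\mathfrak m\,\ell+\tfrac12\mathfrak s^2\ell^2+O(\ell^3). \tag{2.7}$$
Closed formulas are in (A.1). We also put $T=n\,(\bar u\,\phi(u)\,\mathfrak s)^2$.

**Lemma 2.1.** *Let $|\xi|\le\bar u/2$. The constants in (a) and (b) are absolute.*

*(a) The logarithmic derivatives of $a(\xi)$, $b(\xi)$ and $\theta(u+\xi)$ are $O(1/\bar u)$. Also $\Lambda(\xi)=O(|\xi|^2/\bar u^2)$, $\Lambda(u)=O(1+u)$, and $(\ln\Theta)'(x)=O(1)$ for $|\operatorname{Im}x|\le\frac12$.*

*(b) If $\Delta<1$, then $n(f-\mathfrak m\ell)=O(T)$ and $\bar u\phi(u)\asymp\min(1,c/a)$.*

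*(c) If $\Delta<1$ is bounded below and $\varkappa=\sqrt{1-\Delta}$, then $b\asymp u$, $c\asymp\varkappa\eta$, and*
$$\Lambda(u)+|\Lambda(\xi)|=O\Big(\frac{\varkappa u^2}{\eta^2}\Big),\qquad T\asymp\tau_n\asymp\frac{n\varkappa u^2}{\eta^2}\asymp\frac{n\varkappa^3b^2}{c^2},\qquad nf(\xi)=\frac{\tau_n\xi}b+O\Big(\frac{Tu^2}{\eta^2}\Big).$$

*(d) If $a=b$ and $c/a\to\infty$, then $T\asymp na^2/c^2$.*

The proof is in the Appendix. By (a), $\ell/(\bar u\phi(u))$ is a bounded holomorphic function of $\xi/\bar u$, with derivative $1$ at the origin. It is therefore invertible on a disc of fixed radius. When $u$ is bounded we have $\theta(u)\asymp u$, and
$$\rho(\xi)=-\frac{\theta(\xi)}{\theta(u+\xi)}$$
is invertible on a fixed disc in the same way.

**Theorem 2.2.** *If $\Delta<-1$ and $|\xi_j|\le\bar u/(4k)$, then $|R_n(\xi)-1|\le C_k\max_j|\xi_j|/\bar u$, where $C_k$ depends only on $k$.*

Put $\omega_n=n\varepsilon/\theta(u)$ if $\Delta>-1$, and $\omega_n=\infty$ otherwise. Let
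$$\chi_\omega(X)=\frac{1-e^{-\omega|X|}}{\min(1,\omega)},\qquad\chi_0(X)=|X|,\qquad\chi_\infty=1.$$

**Theorem 2.3.** *Suppose that either $\Delta\ge-1$ and $u$ is bounded, or $\Delta<-1$ and $u\to0$. Let $\omega_n\to\omega\in[0,\infty]$ and $\theta'(u)\to\beta$. Let $D$ be the outer function in the unit disc with $D(0)>0$ and $|D(e^{\mathbf it})|^2=\chi_\omega(2\beta+2\cos t)$. Then for some $\delta>0$, uniformly in $|\xi_j|\le\delta\bar u$,*
$$R_n(\xi)=\prod_{j=1}^k\frac{D(\rho(\xi_j))}{D(0)}+o(1).$$
*In particular, $R_n\to1$ if $\omega=\infty$.*

To interpret $\omega_n$, suppose that $\Delta>-1$ and $u$ is bounded. Since $a/c=[u]'+[u][\varepsilon]'/[\varepsilon]$,
$$c/a\to0\iff\varepsilon/u\to0,\qquad\text{and in that case }\ \omega_n\sim nc/a. \tag{2.8}$$
Here we used $\Lambda(u)=O(\varepsilon)$. It follows that $nc/a\to\infty$ implies $\omega_n\to\infty$.

## 3. Theorems 2.2 and 2.3 through orthogonal polynomials

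### 3.1. A formula for $R_n$

Following Zinn-Justin [Z], we write the kernels as Laplace transforms. Let $\mathrm dx$ denote Lebesgue measure if $|\Delta|\le1$, and twice the counting measure on $2\mathbb Z$ otherwise. Set
$$\mu_0=e^{-ux}\mathbf 1_{x>0}\,\mathrm dx\quad(\Delta\ge1),\qquad\mu_0=\frac{e^{-ux}}{1+e^{-\eta x}}\,\mathrm dx\quad(\Delta<1),$$
and $\mu=\chi\mu_0$, where
$$\chi(x)=\begin{cases}1-e^{-\varepsilon|x|},&\Delta\ge1,\\ \dfrac{(1-e^{-\varepsilon|x|})(1+e^{-\eta|x|})}{1-e^{-\pi|x|}},&|\Delta|<1,\\ 1+e^{-\eta|x|},&\Delta\le-1.\end{cases} \tag{3.1}$$
Note that $\chi\le2$. With $E_\xi(x)=e^{-\xi x}$ we have
$$\phi(u+\xi)=\int E_\xi\,d\mu,\qquad\phi_0(u+\xi)=\int E_\xi\,d\mu_0.$$
For $\Delta<-1$ the second identity is Jacobi's Fourier series for $\operatorname{dn}$ [WW, §22.6]. The others follow by expanding geometric series.

Let $p_m$ be the orthonormal polynomials of $\mu_0$, with positive leading coefficients. They form a basis of $L^2(\mu_0)$, since $\mu_0$ has exponential moments. By (2.4), the $m\times m$ Hankel determinant of $\mu_0$ is
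$$\mathcal H_m=\Theta(mu)\,\theta(u)^{-m^2}\prod_{j<m}j!^2.$$
The recurrence $xp_m=\alpha_{m+1}p_{m+1}+\beta_mp_m+\alpha_mp_{m-1}$ has $\alpha_m^2=\mathcal H_{m+1}\mathcal H_{m-1}/\mathcal H_m^2$ and $\beta_m=-\partial_u\ln(\mathcal H_{m+1}/\mathcal H_m)$. Thus
$$\alpha_m=\frac m{\theta(u)}\frac{\sqrt{\Theta((m+1)u)\Theta((m-1)u)}}{\Theta(mu)},\qquad\beta_m=(2m+1)\frac{\theta'(u)}{\theta(u)}-\partial_u\ln\frac{\Theta((m+1)u)}{\Theta(mu)}. \tag{3.2}$$
The determinantal formula for $p_m$, together with (2.4) with one shifted variable, gives
$$\gamma_m(\xi):=\int p_mE_\xi\,d\mu_0=\rho(\xi)^m\,\frac{\sqrt{\theta(u)}}{\theta(u+\xi)}\,\frac{\Theta((m+1)u+\xi)}{\sqrt{\Theta(mu)\Theta((m+1)u)}}. \tag{3.3}$$

Put $n'=n-k$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto polynomials of degree less than $n'$, and set
$$S(F,H)=\int(F-\Pi F)(H-\Pi H)\,d\mu,\qquad S_{il}=S(p_{n'+i},p_{n'+l}).$$

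**Lemma 3.1.** *With $0\le i,l<k$ and $1\le j\le k$,*
$$R_n(\xi)=\frac{\det\big(S(p_{n'+i},E_{\xi_j})\big)}{\det(S_{il})\,\det\big(\gamma_{n'+i}(\xi_j)\big)}. \tag{3.4}$$

*Proof.* Up to a factor not depending on the measure, $\mathcal D_\phi(\xi)$ is the determinant of the $\mu$-pairings between the two systems
$$(p_0,\dots,p_{n-1})\qquad\text{and}\qquad(p_0,\dots,p_{n'-1},E_{\xi_1},\dots,E_{\xi_k}).$$
The same holds for $\phi_0$ and $\mu_0$. Taking Schur complements gives (3.4) up to a factor independent of $\xi$.

We have $S(p_{n'+i},E_\xi)=\sum_{l\ge0}S_{il}\gamma_{n'+l}(\xi)$, and $\gamma_m$ vanishes at $0$ to order exactly $m$. By the Cauchy–Binet formula, the right side of (3.4) tends to $1=R_n(0)$ as $\xi\to0$. So the factor is $1$. ∎

### 3.2. Proof of Theorem 2.2

Let $S^0$ be the form $S$ built from $\mu_0$. Since $1\le\chi\le2$, we have $S^0\le S\le2S^0$. In particular, $\det(S_{il})\ge1$. The Cauchy–Schwarz inequality for Gram determinants and (3.4) give
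$$|R_n(\xi)|^2\le2^k\,\frac{\det\big(S^0(E_{\xi_i},E_{\bar\xi_j})\big)}{\big|\det(\gamma_{n'+i}(\xi_j))\big|^2}.$$
Undo the Schur complements and evaluate the resulting $n\times n$ determinants by (2.4). The factors involving differences of variables cancel, and the fraction equals
$$\frac{\Theta(nu+2\operatorname{Re}\sum\xi_j)\,\Theta(nu)}{|\Theta(nu+\sum\xi_j)|^2}\prod_{i,j=1}^k\frac{\theta(u+\xi_i)\,\theta(u+\bar\xi_j)}{\theta(u)\,\theta(u+\xi_i+\bar\xi_j)}.$$
By Lemma 2.1(a), this is bounded in terms of $k$. Since $R_n(0)=1$, the Schwarz lemma finishes the proof. ∎

### 3.3. Proof of Theorem 2.3

**Step 1: the Jacobi matrix.** Put $X=x\theta(u)/n$. Lemma 2.1(a) and Cauchy's estimate bound $(\ln\Theta)''$ on $\mathbb R$. Hence, by (3.2), the three entries in row $n'+l$ of the matrix of multiplication by $X$ tend to $1,2\beta,1$ for each fixed $l\in\mathbb Z$. They are $O(1+l)$ uniformly in $l\ge0$.

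For a finite sum $F=\sum F_lp_{n'+l}$ with fixed real coefficients, write $\hat F=\sum F_l\zeta^l$, where $\zeta=e^{\mathbf it}$. Let $Y=2\beta+2\cos t$. All moments of $X$ under $F^2d\mu_0$ converge to those of $Y$ under $|\hat F|^2dt/2\pi$. The limiting measure is compactly supported and has no atoms. Therefore
$$\int\psi_n(X)F^2\,d\mu_0\to\int_0^{2\pi}\psi(Y)|\hat F|^2\frac{dt}{2\pi} \tag{3.5}$$
whenever $\psi_n=O(1+X^2)$ and $\psi_n$ converges locally uniformly on $\mathbb R\setminus\{0\}$ to a continuous function $\psi$.

**Step 2: the density.** Let $\tilde\chi=\chi/\min(1,\omega_n)$ and $\tilde S=S/\min(1,\omega_n)$. For $\Delta>-1$ we have $\varepsilon|x|=\omega_n|X|$ and $\varepsilon=O(\omega_n)$, and (3.1) gives
$$1-e^{-\varepsilon|x|}\le\chi\le2\min(1,\varepsilon|x|+\varepsilon).$$
For $\Delta<1$ we have $\eta|x|\ge\mathrm{const}\cdot n|X|$. So in every phase
$$1-e^{-|X|}\le\tilde\chi\le C(1+|X|),\qquad\tilde\chi\to\chi_\omega(X)\ \text{ locally uniformly in }X\ne0. \tag{3.6}$$
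In particular, (3.5) applies to both $\tilde\chi$ and $X^2/\tilde\chi$.

**Step 3: the limit of $\tilde S$.** Let $P_+$ be the orthogonal projection of $L^2(dt/2\pi)$ onto the Hardy space $H^2$. We claim that for finite sums $F=\sum_{l\ge0}F_lp_{n'+l}$,
$$\tilde S(F,F)\to\|P_+(\bar D\hat F)\|^2. \tag{3.7}$$
We use Beurling's theorem: the polynomial multiples of an outer function in $H^2$ are dense in $H^2$. All Fourier coefficients below are real, so real polynomials suffice.

For the upper bound, take a finite sum $P=\sum_{l<0}P_lp_{n'+l}$. Then
$$\tilde S(F,F)\le\int(F-P)^2\tilde\chi\,d\mu_0\to\|\bar D\hat F-\bar D\hat P\|^2.$$
The functions $\bar D\hat P$ are dense in the orthogonal complement of $H^2$. Thus the infimum over $P$ is the right side of (3.7).

For the lower bound, let $H$ be $\mu_0$-orthogonal to all polynomials of degree less than $n'$. Completing the square gives
$$\tilde S(F,F)\ge2\int FH\,d\mu_0-\int\frac{H^2}{\tilde\chi}\,d\mu_0. \tag{3.8}$$
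We have $0\le\beta\le1$ unless $\Delta>1$. For $\Delta<-1$ this holds because $\theta$ is log-concave on $(0,\eta)$ and symmetric about $\eta/2$, and $\theta'(u)\le\cosh u\to1$.

Suppose first that $\beta\le1$. Take $H=XV$ with a finite sum $V=\sum_{l\ge1}V_lp_{n'+l}$. By (3.5) and (3.6), the right side of (3.8) tends to
$$2\langle\bar D\hat F,U\rangle-\|U\|^2,\qquad U=Y\hat V/D.$$
The zeros of $\zeta Y=1+2\beta\zeta+\zeta^2$ lie on the unit circle, so $\zeta Y/D$ is a bounded outer function. Hence $U$ can approximate $P_+(\bar D\hat F)$, and the lower bound follows.

Suppose next that $\beta>1$. Then $\Delta>1$ and $u$ is bounded away from $0$. On the support of $\mu_0$ we have $x\ge2$, so $1/\tilde\chi=O(n)$. Take any finite sum $H=\sum_{l\ge0}H_lp_{n'+l}$ and put $J=\lfloor\sqrt n\rfloor$. By (3.2), the $L^2(\mu_0)$-norm of $(X-2\beta)^JH$ is at most $(2+o(1))^J$. Therefore
$$\int_{X\le\beta-1}H^2\,d\mu_0\le\Big(\frac{2+o(1)}{\beta+1}\Big)^{2J}=o(1/n).$$
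On the remaining set $1/\tilde\chi$ is bounded. So the right side of (3.8) has the same limit as before, now with $U=\hat H/D$. These functions are again dense in $H^2$. This proves (3.7).

**Step 4: conclusion.** Write $D(\zeta)=\sum D_m\zeta^m$. By polarization,
$$\tilde S_{il}\to\sum_{m=0}^{\min(i,l)}D_{i-m}D_{l-m},\qquad\det(\tilde S_{il})_{i,l<k}\to D(0)^{2k}. \tag{3.9}$$
Steps 1 and 2 give $\tilde S_{il}=O(1+l)$ for $i<k$. By (3.3), $\gamma_{n'+l}/\gamma_{n'}=\rho^l$ for $\Delta\ge-1$. For $\Delta<-1$ this ratio is $\rho^l(1+O(u))$, uniformly in $l$. Thus, uniformly for $\rho$ in a small disc,
$$\sum_{l\ge0}\tilde S_{il}\frac{\gamma_{n'+l}}{\gamma_{n'}}\to D(\rho)\sum_{m=0}^iD_{i-m}\rho^m.$$
The determinant of these limits at $\rho_1,\dots,\rho_k$ is $D(0)^k\prod_jD(\rho_j)\prod_{i<j}(\rho_j-\rho_i)$. Dividing antisymmetric holomorphic functions by the Vandermonde determinant preserves locally uniform convergence. Substitution into (3.4) completes the proof. ∎

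## 4. Proofs of Theorems 1.2, 1.4 and 1.7

### 4.1. Random variables and generating functions

Put $A=a^2/c^2$ and $B=b^2/c^2$, so that $A\ge B$. The vertex counts in Section 2.2 give the *Gibbs property*: given $\lambda^k$, the lower rows have probability proportional to $A^lB^r$. Here $l$ and $r$ are the total numbers of left and right entries.

Let $Q(z,z')=A-(A+B-1)z+Bzz'$. Since $\Delta$ does not depend on $\xi$, we have $y_j^2=Q(z_j,z_j)$. Define
$$F_\nu(z)=\sum A^lB^r\prod_{j=1}^kz_j^{N_j}Q(z_j,z_j)^{m_j},$$
where the sum is over triangles with top row $\nu$. Then $G_n=\mathbb E\,[F_{\lambda^k}(z)/F_{\lambda^k}(1,\dots,1)]$.

We need two known identities. With $\operatorname{Sym}$ denoting the sum over permutations of the variables,
$$F_\nu(z)=\operatorname{Sym}\Big(\prod_{i<j}\frac{Q(z_i,z_j)}{z_j-z_i}\prod_iz_i^{\nu_i-1}\Big), \tag{4.1}$$
and, for strictly increasing $\nu,\nu'$ and small contours,
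$$\oint\!\cdots\!\oint F_\nu(z)\prod_{i<j}\frac{z_j-z_i}{Q(z_i,z_j)}\prod_j\frac{dz_j}{2\pi\mathbf i\,z_j^{\nu'_j}}=\mathbf 1_{\nu=\nu'}. \tag{4.2}$$
After rescaling the variables, (4.1) is the Bethe ansatz formula [BP, Theorem 4.12] in the form of [GL, Section 6.3], and (4.2) is [TW, Theorem 2.1] at time $0$. Both are polynomial identities in $A^{\pm1}$ and $B$, so they hold for all $A>0$, $B\ge0$. Related integral formulas for DWBC at finite $n$ appear in [CP].

**Proposition 4.1.** *Suppose that $A,B$ have finite limits and $\lim A>0$. Suppose that $G_n\to\prod_j\Psi(z_j)$ for real $z_j$ near $1$, where $\Psi$ is holomorphic in a disc about $0$ of radius greater than $1$. Then the first $k$ rows converge in distribution. With $A,B$ replaced by their limits, a triangle with top row $\nu$ has limiting probability*
$$A^lB^r\oint\!\cdots\!\oint\prod_{i<j}\frac{z_j-z_i}{Q(z_i,z_j)}\prod_j\frac{\Psi(z_j)\,dz_j}{2\pi\mathbf i\,z_j^{\nu_j}}.$$

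*Proof.* Since $Q(1,1)=1$ and $m_j<k$, the expectations $\mathbb E(1+\delta)^{\sum N_j}$ are bounded for some $\delta>0$. As $\sum_jN_j\ge\sum_i(\lambda_i^k-i)$, the first $k$ rows are tight.

Any subsequential limit has the Gibbs property. By uniform integrability and analytic continuation, its generating function is $\prod\Psi(z_j)$ on a polydisc of radius greater than $1$. Now apply (4.2) term by term. ∎

**Proposition 4.2.** *Let $M=M_n$ be real, $L=L_n\to\infty$, and $L/A\to g\in[0,\infty]$. If $g<\infty$, assume $B/A\to1$. Suppose that for every $k$, for small real $s_j$ and $z_j=e^{s_j/L}$, the $y_j$ stay bounded away from $0$ and $\infty$, and*
$$G_n\prod_jz_j^{-M}\to\prod_j\Psi(s_j).$$
*If $g>0$, assume also that $y_j\to1$ and $\Psi(s)=e^{s^2/2}$. Then $(\lambda-M)/L$ converges to*

- *the order statistics array with moment generating function $\Psi$, if $g=0$;*
- *the sticky corners process with parameter $g$, if $0<g<\infty$;*
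- *the GUE-corners process, if $g=\infty$.*

*Proof.* **Step 1: tightness.** Since $N_j-d_j$ and $m_j$ are bounded, the variables $(d_j-M)/L$ have bounded two-sided exponential moments. In particular the first row is tight. Suppose that the first $k-1$ rows are tight.

Let $j$ be minimal with $\lambda_1^j=\dots=\lambda_1^{k-1}$, and call this common value $t$. Condition on $j$ and on all other entries of the first $k$ rows. Then $t$ ranges over an integer interval starting at $\lambda_1^k$. Its weight is $A$ at $\lambda_1^k$, is $B$ at $\lambda_2^k$ if that value is allowed, and is $1$ elsewhere.

Let $I=[M-RL,M+RL]$ with $RL\ge3$, and suppose $\lambda_1^k\le M-4RL$. The values in $I$ have total weight at most $B+2RL+1$. If any of them is allowed, the values to the left of $I$ have total weight at least $A+3RL-2$. Since $A\ge B$,
$$\mathbb P(\lambda_1^k\le M-4RL)\le2\,\mathbb P(\lambda_1^{k-1}\notin I).$$
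With interlacing, this gives tightness of all rescaled entries of row $k$ except the last. The last is controlled by $d_k$.

Let $x$ be a subsequential limit, with row-sum increments $d_j(x)$.

**Step 2: $g<\infty$.** In a monotone triangle, a right entry cannot be immediately followed by a left one, and this is the only constraint imposed by strict monotonicity. Divide the weight of the step from row $j$ to row $j-1$ by $A^{j-1}$. Left, right and free entries then have weights $1$, $B/A$ and $1/A$. The sums over free entries are Riemann sums, so the rescaled kernel converges weakly to $K_g$, locally uniformly in the upper row.

Hence, given $x^k$, the lower rows have law
$$W(x^k)^{-1}K_g(x^k,dx^{k-1})\cdots K_g(x^2,dx^1),$$
where the total mass $W$ is continuous and at least $1$.

If $g=0$, the probability of a free entry tends to $0$. Thus the factors $y_j^{2m_j}$ can be dropped from (2.5), and the $d_j(x)$ are i.i.d. with moment generating function $\Psi$. Each row $x^j$ is obtained from $x^{j-1}$ by inserting $d_j(x)$. This proves the first case.

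If $g>0$, then $y_j\to1$ and the $d_j(x)$ are i.i.d. $\mathcal N(0,1)$. Given $x^k$, all entries are left with positive probability, and in that case $d_j(x)=x^k_j$ for all $j$. Therefore $x^k$ almost surely has distinct entries.

Let $\mathsf p$ be the law of $x^k$ divided by $W$, and put $C(s)=\prod_{i<j}\big(1+\frac g{s_j-s_i}\big)$. The scaling limit of (4.1), with $A=B=L/g$ and $z_j=e^{s_j/L}$, shows that $\operatorname{Sym}\big(C(s)e^{\langle s,x^k\rangle}\big)$ is the integral of $e^{\sum s_jd_j(x)}$ against $K_g\cdots K_g$. So for distinct imaginary $s_j$,
$$\int\frac{\operatorname{Sym}\big(C(s)e^{\langle s,x\rangle}\big)}{C(s)}\,\mathsf p(dx)=\frac{e^{\sum s_j^2/2}}{C(s)}. \tag{4.3}$$

The functions in (4.3) are the eigenfunctions of the repulsive delta Bose gas, whose inversion formula is classical [Ga, HO]. We include the short argument. The term in (4.3) indexed by an ordering of $1,\dots,k$ equals
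$$e^{\langle s,\tilde x\rangle}\prod_{(p,q)}\Big(1-2g\int_0^\infty e^{-gt}e^{t(s_p-s_q)}dt\Big).$$
Here $\tilde x$ is the corresponding rearrangement of $x$, and the product is over pairs $p<q$ with $q$ preceding $p$. For these pairs $\tilde x_p\ge\tilde x_q$.

This term is the Fourier transform of a signed measure, of bounded total variation, carried by the points $\tilde x+v$ with $v=\sum t_{pq}(\mathbf e_p-\mathbf e_q)$ and $t_{pq}\ge0$. We have $\langle\tilde x+v,v\rangle\ge0$. If $\tilde x+v$ has strictly increasing coordinates, this forces all $t_{pq}=0$, and then the ordering is the identity.

So only the identity term contributes in the region $x_1<\dots<x_k$. Fourier inversion of (4.3) gives $\mathsf p(dx)=p_g(x)\,dx$.

**Step 3: $g=\infty$.** Again the $d_j(x)$ are i.i.d. $\mathcal N(0,1)$. By induction, assume that the first $k-1$ rows converge to the GUE-corners process. They then interlace strictly with probability tending to $1$, and $x^k$ almost surely has no three equal entries.

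Condition on this strict interlacing and on $\lambda^k=\nu$. The conditional law is the normalized restriction of a product measure. In this product, $\lambda_i^{k-1}$ has weights $A,1,\dots,1,B$ on $[\nu_i,\nu_{i+1}]$, and the lower entries have counting measure. The normalized law with weights $A,1,\dots,1,B$ is within Wasserstein distance $O(1+A)=o(L)$ of the uniform law on $[\nu_i,\nu_{i+1}]$, whatever the length of that interval.

Hence the law of the lower rows given $x^k$ has the same description, with uniform laws on $[x_i^k,x_{i+1}^k]$ and Lebesgue measure below. Its normalizing constant is positive when no three entries of $x^k$ coincide.

For distinct $x_i^k$, this is the law of the corners of $U\operatorname{diag}(x^k)U^*$ with $U$ Haar distributed [Ba]. The remaining cases follow by continuity. This unitarily invariant matrix has diagonal $(d_j(x))$. Its characteristic function at a Hermitian matrix $H$ is therefore $e^{-\operatorname{Tr}H^2/2}$, so it is a GUE matrix. ∎

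### 4.2. Sufficiency in Theorem 1.2, and Theorem 1.7(i)

Suppose $T\to\infty$, so that $\Delta<1$. Put $M=\mathfrak mn$ and $L=\mathfrak s\sqrt n$. By Lemma 2.1(b),
$$L\asymp\sqrt T/\min(1,c/a)\to\infty.$$
As a function of $p=\ell/(\bar u\phi(u))$, the quantity $n(f-\mathfrak m\ell)$ is $O(T)$ on a fixed disc. Hence it equals $Tp^2/2+O(T|p|^3)$.

The choice $z=e^{s/L}$ corresponds to $p=s/\sqrt T$, so $\xi/\bar u\to0$. By Lemma 2.1(a), $y_j$ and the factors containing $\Theta$ or $\Lambda$ in (2.6) tend to $1$. By Theorems 2.2 and 2.3, so does $R_n$. Therefore
$$G_n\prod_jz_j^{-M}\to e^{\sum s_j^2/2}.$$
If $Lc^2/a^2$ is bounded, then $c/a\to0$. Since $a-b<c$, this gives $B/A\to1$. So Proposition 4.2 applies with $g=\lim Lc^2/a^2$. As $T\asymp\tau_n$ for $\Delta$ bounded below, Theorem 1.7(i) follows.

The quantity in (1.1) is $\min(L,Lc^2/a^2)^2\asymp T\min(1,c/a)^2$. Thus
$$(1.1)\iff T\to\infty\ \text{ and }\ Lc^2/a^2\to\infty, \tag{4.4}$$
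which proves sufficiency. If $\Delta$ is bounded below, then $c/a$ is bounded, and Lemma 2.1(c) shows that (1.1) and (1.2) are equivalent. ∎

### 4.3. Theorems 1.4 and 1.7(ii) for $\Delta\ge1$

For $\Delta>1$ we have $b_{1,2}=e^{\mp\varepsilon}b/a$ and $1-b_{1,2}=e^{\pm u}c/a$. For $\Delta=1$ we have $b_{1,2}=b/a=1-c/a$. The case $u\to\infty$ is treated in Section 5, so assume that $u$ is bounded.

Then $\bar u\phi(u)\asymp c/a\asymp1-b_1\ge1-b/a$. In both theorems it follows that $nc/a\to\infty$, so $R_n\to1$ by (2.8) and Theorem 2.3. Also $\Lambda=0$, and $1-b_1z(\xi)$ equals $e^{u+\xi}c/a(\xi)$ for $\Delta>1$ and $c/a(\xi)$ for $\Delta=1$. Thus (2.6) becomes
$$G_n=(1+o(1))\prod_j\frac{1-b_1}{1-b_1z_j},\qquad|\ln z_j|\le\delta(1-b_1). \tag{4.5}$$

In Theorem 1.4(i), Proposition 4.1 applies, with $A^{-1}=(1-b_1)(1-b_2)$ and $B=b_1b_2A$. In the stochastic model, row $j$ has probability
$$(1-b_1)\,b_1^{N_j-r_j}\,b_2^{r_j}\,A^{-m_j},$$
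so that model has the same Gibbs property. Replacing $(b_1,b_2)$ by $(b_1z_j,b_2z_j)$ in row $j$ multiplies this probability by $z_j^{N_j}Q(z_j,z_j)^{m_j}\frac{1-b_1z_j}{1-b_1}$, and keeps the total mass equal to $1$. Hence its generating function is the product in (4.5). By (4.2), it is the limit.

In Theorem 1.7(ii), $L\to\infty$ because $b_1\ge b^2/a^2$, and $L/A=1-b_2\to0$. By (4.5), Proposition 4.2 applies with $\Psi(s)=(1-s)^{-1}$. This is the assertion with $\tau=0$. ∎

### 4.4. Theorems 1.4 and 1.7(ii) for $\Delta<1$

Now $T\asymp\tau_n$ is bounded, $c/a$ is bounded, and $c>a-b$. Let $w=\lim b/a\in[0,1]$. By Lemma 2.1(c), $n\varkappa^3b^2/a^2$ is bounded, so $(1-\Delta)b/a\to0$. Hence
$$\frac{c^2}{a^2}=\Big(1-\frac ba\Big)^2+2(1-\Delta)\frac ba\to(1-w)^2.$$
In both theorems $nc/a\to\infty$, so $\omega_n\to\infty$.

We claim that $u/\eta\to0$. If $w<1$, then $\varkappa\asymp c/\eta\ge\mathrm{const}\cdot u/\eta$, so $n(u/\eta)^3=O(T)$. If $w=1$, then $\eta\to\pi$ and $T\asymp n\varepsilon u^2\asymp\omega_nu^3$. The claim follows in both cases.

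Put $\xi=uv$ with $v$ small. By (2.2) and Lemma 2.1(c),
$$b(\xi)/b\to1+v,\qquad a(\xi)/a\to1+wv,\qquad nf(\xi)\to\tau v.$$
By Lemma 2.1 and Theorem 2.3, the remaining factors in (2.6) tend to $1$. So, uniformly in small $v_j$,
$$G_n\to\prod_j(1+wv_j)e^{\tau v_j}.$$

If $w<1$, then $z\to\frac{1+v}{1+wv}$, that is, $v=\frac{z-1}{1-wz}$ in the limit. Proposition 4.1, with $A=(1-w)^{-2}$ and $B=w^2A$, gives (1.3).

If $w=1$, integrating $\ell'(\xi)=c/(a(\xi)b(\xi))$ gives $s=L\ell\to\frac v{1+v}$. Also $L/A=c/a\to0$. Proposition 4.2 applies with
$$\Psi(s)=\frac1{1-s}\exp\Big(\frac{\tau s}{1-s}\Big)=\mathbb E\,e^{s|Z+\sqrt\tau|^2}.\qquad∎$$

### 4.5. Theorem 1.7(iii) for $\sigma>0$

The parameter $u$ is bounded, since for $\Delta>1$ we have $e^uc/a=1-b_1\le1-b^2/a^2$. By (2.8), $\omega_n\to\sigma$ and $\varepsilon=O(u/n)$. Formula (2.2) gives
$$[u]'\to\beta=\frac h\sigma,\qquad\frac1z-1=-\frac ca\frac{[\xi]}{[u+\xi]},\qquad y=\frac{[u]}{[u+\xi]}+o(1).$$
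So $z=e^{s/n}$ corresponds to $\rho=-s/\sigma+o(1)$.

For an even function $p(t)$ with Fourier coefficients $\hat p_m$, put $\mathcal S(p)=\sum_{m\ge1}\hat p_m\rho^m$. Let $x(t)=h+\sigma\cos t$ and $x_-=\max(-x,0)$. We factor
$$1-e^{-2|x|}=2|x|\cdot e^{-2x_-}\cdot e^{-x}\cdot\frac{\sinh x}x.$$
Since $\mathcal S(-x)=-\sigma\rho/2$, we get
$$\ln\frac{D(\rho)}{D(0)}=\mathcal S(\ln|x|)-\mathcal S(2x_-)+\frac s2+\mathcal S\Big(\ln\frac{\sinh x}x\Big)+o(1).$$
The last two explicit terms give (1.4). We show that the first two cancel the other factors of (2.6). In computing them we may take $x=\sigma([u]'+\cos t)$, $\rho=-[\xi]/[u+\xi]$ and $y=[u]/[u+\xi]$, at a cost of $o(1)$.

For $\Delta\ge1$ we have $x_-=0$. The term $\mathcal S(\ln|x|)$ equals $\ln(1+e^{-u}\rho)=\xi+\ln y$ if $\Delta>1$, and $\ln(1+\rho)=\ln y$ if $\Delta=1$. This cancels $1/y$ and the $\Theta$-ratio.

For $\Delta<1$ we have $\mathcal S(\ln|x|)=\frac12\ln(1+2\rho\cos u+\rho^2)=\ln y$. Put $P(t)=\frac{1-\rho^2}{1+2\rho\cos t+\rho^2}$. Then
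$$-2\rho(\cos t-\cos u)P(t)=y^2P(t)-(1-\rho^2),\qquad\int_{-u}^uP(t)\,dt=2u+4\xi,$$
where the second identity follows from $1+\rho e^{\mathbf iu}=ye^{-\mathbf i\xi}$. Therefore
$$\mathcal S(2x_-)=\frac\sigma{2\pi}\int_{-u}^u(\cos t-\cos u)(P(t)-1)\,dt=\frac{\sigma\sin u}\pi\big(\xi\cot\xi+u\cot u-(u+\xi)\cot(u+\xi)-1\big).$$
This equals $nf(\xi)+o(1)$, because $\Lambda(t)=\frac\varepsilon\pi(1-t\cot t)+O(\varepsilon^2)$ and $n\varepsilon=\sigma\sin u+o(1)$. The remaining $\Lambda$-factors tend to $1$.

Proposition 4.2, with $M=0$, $L=n$ and $g=0$, finishes the proof. ∎

### 4.6. Necessity in Theorem 1.2, and Corollary 1.3

If (1.1) fails, pass to a subsequence on which its left side is bounded and $\Delta$ either is bounded below or tends to $-\infty$.

In the first case, Theorem 1.4 or 1.7 applies along a further subsequence. In each of those regimes $A$ is bounded away from $0$ and $(\lambda_2^2-\lambda_1^2)/A$ is tight. Hence
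$$\mathbb P(\lambda_1^1=\lambda_1^2)=\mathbb E\,\frac A{A+B+\lambda_2^2-\lambda_1^2-1}$$
stays bounded away from $0$. This closed event has probability $0$ for the GUE-corners process, so no affine rescaling converges to that process.

In the second case $c>a$, so $T$ is bounded and $\bar u\phi(u)\asymp1$. By (2.6), Lemma 2.1 and Theorem 2.2, $\mathbb E\,z^{\lambda_1^1-\mathfrak mn}$ is bounded for $z$ in a fixed real neighborhood of $1$. Thus $\lambda_1^1-\mathfrak mn$ is tight. The integer variable $\lambda_1^1$ then has an atom whose mass is bounded away from $0$, which excludes a Gaussian limit. Theorem 1.2 is proved.

For Corollary 1.3, note that $1-\Delta=c^2/2$. Use (1.2) along subsequences with $c$ bounded. Use (4.4) and Lemma 2.1(d) along subsequences with $c\to\infty$. ∎

## 5. Proofs for small $c$

The remaining cases are governed by the $q$-shuffle [GO], which describes the model exactly at $c=0$ [GL, Section 7]. It chooses distinct elements of $\{1,\dots,n\}$ one at a time, taking the $p$th smallest remaining element with probability proportional to $q^{p-1}$. Sorting the first $j$ choices gives row $j$ of a monotone triangle.

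**Proposition 5.1.** *Suppose that either $\Delta>1$ and $u\to\infty$, or $nc/a\to0$ and $n(a-b)/a$ is bounded. Then the first $k$ rows of $\lambda$ are within total variation distance $o(1)$ of those of the $q$-shuffle with $q=b^2/a^2$.*

*Proof.* Let $\Omega$ be the event that all vertical edges above the first row in column $p=\lambda_1^1$ are occupied. For each $p$, deleting this column and the first row is a bijection onto DWBC configurations of size $n-1$. Exactly $n-p$ horizontal edges between columns $p$ and $p+1$ are occupied. So the deleted vertices have total weight $c\,a^{2(n-p)}b^{2(p-1)}$.

Given $\Omega$, therefore, $p$ is the first step of the shuffle, and the rest is an independent DWBC configuration. By induction on $k$, it suffices to prove that
$$\mathbb P(\Omega)=\frac{Z_{n-1}(0)}{Z_n(0)}\,c\,a^{2n-2}\sum_{p=0}^{n-1}q^p\to1.$$
Take $k=1$ in Section 3. Formula (2.3) and the expression for $\mathcal H_m$ give
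$$\frac{Z_n(0)}{Z_{n-1}(0)}=a^{2n-1}e^{(2n-1)\Lambda(u)}\frac{\Theta(nu)}{\Theta((n-1)u)}\,S_{00}. \tag{5.1}$$

Suppose $\Delta>1$ and $u\to\infty$. By (3.2), $\beta_{n-1}\le2n\coth u$. Jensen's inequality and $q\le e^{-2\varepsilon}$ give
$$S_{00}\le\int p_{n-1}^2(1-e^{-\varepsilon x})\,d\mu_0\le1-e^{-2n\varepsilon\coth u}\le(1-q^n)\coth u.$$
Since $a^2-b^2=c\sinh(2u+\varepsilon)$, we obtain
$$\mathbb P(\Omega)\ge\tanh u\,\frac{e^u\sinh(u+\varepsilon)}{\sinh(2u+\varepsilon)}\ge(1-e^{-2u})\tanh u\to1.$$

Otherwise we may assume that $u$ is bounded and $nc/a\to0$. By (2.8), $\omega_n\sim nc/a\to0$. It follows that $n\Lambda(u)\to0$ and $q^n\to1$. By (3.9), $S_{00}\sim\omega_nD(0)^2$, where
$$D(0)^2=\exp\int_0^{2\pi}\ln|2\beta+2\cos t|\,\frac{dt}{2\pi}.$$
This equals $\lim e^u$ if $\Delta>1$, and $1$ otherwise. So it cancels the $\Theta$-ratio in (5.1). Hence $Z_n(0)/Z_{n-1}(0)\sim nc\,a^{2n-2}$, and $\mathbb P(\Omega)\to1$. ∎

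We can now finish the postponed cases. If $\Delta>1$ and $u\to\infty$, then $(1-b_2)/(1-b_1)=e^{-2u}\to0$, while $q=b_1b_2$.

- In Theorem 1.4(i), the shuffle converges to the infinite $w^2$-shuffle. This is the stochastic six-vertex model with $(b_1,b_2)=(w^2,1)$.
- In Theorem 1.7(ii), $1-q\sim1/L$ and $n/L\to\infty$. The choices divided by $L$ converge to i.i.d. exponential variables of mean $1$.

Finally, in Theorem 1.7(iii) with $\sigma=0$ we have $n(1-q)\to2h$. The choices divided by $n$ converge to i.i.d. variables with density proportional to $e^{-2hx}$ on $[0,1]$. ∎

## Appendix A. Proof of Lemma 2.1

The logarithmic derivatives of $a(\xi)$ and $b(\xi)$ are values of $\pm[x]'/[x]$ at distance at least $\bar u/2$ from its poles, so they are $O(1/\bar u)$. This settles $\Delta\ge1$. From now on $\Delta<1$.

**The function $\Theta$.** Only $\Delta<-1$ needs an argument. For $\eta\le1$, the product formula for $\vartheta_4$ gives $(\ln\Theta)'=O(\eta^{-1}e^{-(\pi^2-\pi)/\eta})$ in the strip. For $\eta\ge1$, Jacobi's imaginary transformation [WW, §21.51] gives
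$$\Theta(x)=\mathrm{const}\cdot e^{-x^2/\eta}\cosh x\prod_{m\ge1}(1+e^{2x-2m\eta})(1+e^{-2x-2m\eta}).$$
By periodicity we may take $|\operatorname{Re}x|\le\eta/2$, where the logarithmic derivative is uniformly bounded.

**The size of $\bar u\phi(u)$.** If $u\le2$, then $\bar u\asymp b$ and $c/a=O(1)$, so $\bar u\phi(u)\asymp c/a$. If $u>2$, then $\phi(u)=\coth u+\coth(\eta-u)\asymp1$ and $c>a$.

**The function $\Lambda$.** For $|x|<\eta$ we have $\Lambda(x)=\sum_{j\ge1}\Lambda_jx^{2j}$ with all $\Lambda_j>0$. Indeed, for $|\Delta|<1$,
$$\Lambda_j=\frac{\zeta(2j)}j\,(\eta^{-2j}-\pi^{-2j}),$$
where $\zeta$ is Riemann's function. For $\Delta=-1$ the term $\pi^{-2j}$ is omitted. For $\Delta<-1$, the imaginary transformation gives
$$\Lambda(x)=\frac{x^2}\eta+\Lambda_*(x),\qquad\Lambda_*(x)=-\sum_{m\ge1}\ln\Big(1-\frac{\sinh^2x}{\sinh^2m\eta}\Big).$$
Differentiating (2.7), we find
$$\mathfrak m\,\phi(u)=\Lambda'(u),\qquad\mathfrak s^2\phi(u)^2=\Lambda''(u)-\Lambda''(0)+\Lambda'(u)\frac{[\eta-2u]}{ab},\qquad\tau_n=nb\,\Lambda'(u). \tag{A.1}$$

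For the first claim of (b), it suffices to find any constant $\mathfrak m'$ with $f-\mathfrak m'\ell=O(T/n)$. Cauchy's estimate at $0$ then gives $(\mathfrak m-\mathfrak m')\bar u\phi(u)=O(T/n)$, and $\ell=O(\bar u\phi(u))$.

**Bounded $\eta$.** This is the case of $\Delta$ bounded below. The relations $b\asymp u$ and $c\asymp\varkappa\eta$ follow from (2.1). The formulas for $\Lambda$ give
$$\Lambda_1\eta^2\asymp\Lambda_2\eta^4\asymp\Lambda(0.9\eta)\asymp\varkappa.$$
For $|\Delta|<1$ we use $\varepsilon/\pi\le1-(\eta/\pi)^{2j}\le2j\varepsilon/\pi$. For $\Delta<-1$ we use $\sinh(0.9\eta)/\sinh(m\eta)\le0.9/m$.

By positivity, $\Lambda_j=O(\varkappa(0.9\eta)^{-2j})$. Since $|u+\xi|\le3\eta/4$, this yields the remaining bounds in (a) and the first estimate in the display of (c). It also yields
$$\Lambda'(u)\asymp\frac{\varkappa u}{\eta^2},\qquad\Lambda''(u)-\Lambda''(0)\asymp\frac{\varkappa u^2}{\eta^4},\qquad f(\xi)=\Lambda'(u)\xi+O\Big(\frac{\varkappa u^4}{\eta^4}\Big).$$
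The quantity $u[\eta-2u]/(ab)$ is nonnegative and bounded, and it is bounded away from $0$ for $u\le\eta/4$. So (A.1) gives $T\asymp\tau_n\asymp n\varkappa u^2/\eta^2$. This proves (c), and (b) with $\mathfrak m'=0$.

**Large $\eta$.** Let $\eta\ge10$. For $|x|\le\eta/2+1$ we have $\Lambda_*(x)=O(|\sinh x|^2/c^2)$. This gives the remaining bounds in (a). With $B=b^2/c^2$, it also gives $f(\xi)=2u\xi/\eta+O(B)$.

The series $\Lambda$ dominates $x^2/\eta+\sinh^2x/c^2$ coefficientwise. So (A.1) implies
$$\mathfrak s^2\phi(u)^2\ge4B+\frac{2u}\eta\big(\coth u-\coth(\eta-u)\big).$$

If $u\le1$, then $T/n\ge\mathrm{const}\cdot u^2/\eta$, and $\mathfrak m'=0$ works.

If $u\ge1$, then $B\asymp e^{-2(\eta-u)}$ and $\coth u-\coth(\eta-u)\ge2(e^{-2u}-e^{-2(\eta-u)})$. Hence $T/n\ge\mathrm{const}\cdot(B+ue^{-2u}/\eta)$. Since $\ell=2\xi+O(e^{-2u})$, the choice $\mathfrak m'=u/\eta$ works. This proves (b).

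Finally, in (d) we have $u=\eta/2\to\infty$. Then (A.1) gives $\mathfrak s^2\phi(u)^2=\Lambda_*''(u)-\Lambda_*''(0)\asymp B$. ∎
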